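\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,mathptmx}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Block graphs of simple groups and orders of maximal tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a simpler proof of the theorem of Brough, Liu and Paolini that every finite
nonabelian simple group other than $J_1$ and $J_4$ has a complete block graph. No prior
knowledge of the blocks of alternating groups or of groups of Lie type is needed. We first
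observe that if the principal $\ell$- and $r$-blocks share only the trivial character, then
every $\ell$-element commutes with a conjugate of every $r$-element. This settles the
alternating groups and the defining characteristic. For two non-defining primes, we show that
the same hypothesis makes the $\ell$-part and the $r$-part of the order of a maximal torus
independent random variables on the Weyl group. Elementary arguments with the orders of the
tori then show that they never are.
\end{abstract}

\section{Introduction}

Let $G$ be a finite group. Every prime partitions the set $\Irr(G)$ of complex irreducible
characters into blocks, and one may ask how the partitions for two primes are related.
Navarro and Willems \cite{NW97} examined when two such blocks coincide, and Bessenrodt, Malle
and Olsson \cite{BMO06} asked when characters can be told apart by their blocks. Bessenrodt and
Zhang \cite{BZ08} proved that $G$ is nilpotent precisely when its principal blocks meet pairwise
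in the trivial character alone. Brough, Liu and Paolini \cite{BLP} recorded these intersections
in a graph. As they do, we write $B_0(G)_\ell$ for the principal $\ell$-block.

\begin{definition}
The block graph $\Gamma_B(G)$ has one vertex for each prime dividing $|G|$. Two distinct
vertices $\ell$ and $r$ are adjacent when some nontrivial $\chi\in\Irr(G)$ belongs to both
$B_0(G)_\ell$ and $B_0(G)_r$.
\end{definition}

Our purpose is to give a simpler proof of their main result, \cite[Theorem 1.2]{BLP}.

\begin{theorem}\label{main}
Let $S$ be a finite nonabelian simple group and let $\ell\neq r$ be primes dividing $|S|$. Then
$\ell$ and $r$ fail to be adjacent in $\Gamma_B(S)$ if and only if $S=J_1$ and
$\{\ell,r\}=\{3,5\}$, or $S=J_4$ and $\{\ell,r\}=\{5,7\}$.
\end{theorem}

The central case is that of a group of Lie type and two primes other than its characteristic
$p$. The proof in \cite{BLP} applies Lusztig induction to the trivial characters of two Sylow
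$e$-split Levi subgroups and takes the scalar product of the results. It relies on a theorem of
Kessar and Malle \cite{KM15} to place the constituents in the principal blocks, and on the
structure of these Levi subgroups in each type. Four twisted families are covered by a theorem of
Hiss \cite{Hi10}, and the alternating groups and the prime $p$ by \cite{BZ08}. Later work of
Navarro, Rizo and Schaeffer Fry \cite{NRS} and of Bartelt \cite{Ba25} produces, in many cases, a
common character whose degree is prime to both primes. It too starts from known descriptions of
the blocks.

We keep from \cite{BLP} the idea of taking a scalar product. However, we obtain the two class
functions directly from block orthogonality, by an argument that is the same for all types and
all primes $\ell\ne p$. For $w$ in the Weyl group $W$, let $T_w$ be the corresponding finite
maximal torus and $R_w$ the Deligne--Lusztig character attached to its trivial character. Let
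$\nu_\ell(w)$ be the exponent of $\ell$ in $|T_w|$.

\begin{theorem}\label{tori}
Let $S$ be a finite simple group of Lie type in characteristic $p$, other than the Tits group,
and let $\ell\ne r$ be prime divisors of $|S|$ different from $p$.
\begin{itemize}
\item[$(i)$] For every $m\geq0$, all irreducible constituents of $\sum_{\nu_\ell(w)=m}R_w$ lie
in $B_0(S)_\ell$.
\item[$(ii)$] If $\ell$ and $r$ are not adjacent in $\Gamma_B(S)$, then $\nu_\ell$ and $\nu_r$
are independent random variables for the uniform distribution on $W$.
\end{itemize}
\end{theorem}

What remains is a question about the integers $|T_w|$. The alternating groups, the Tits group and
the prime $p$ take a few lines each, by a second consequence of block orthogonality
(Lemma \ref{commute}). Besides the classification of finite simple groups, we quote only the
standard facts stated in Section \ref{sec:prel} and, as in \cite{BLP}, the inspection of the
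$26$ sporadic character tables in \cite{BZ08}. We do not revisit the further results of
\cite{BLP} on the Steinberg character and on $p$-solvability.

Several of our tools have a history. The use of element orders to compare blocks for two primes
goes back to Brauer and Tuan \cite{BT45}, and Robinson \cite{Ro24} has characterized trivial
intersections of principal blocks in terms of sections; Lemma \ref{commute} is close to his
argument. Truncating Deligne--Lusztig characters to $\ell$-regular elements is a familiar device
from the work of Brou\'e and Michel \cite{BM89} and of Geck and Hiss \cite{GH91}. Passing from
proportions in a group of Lie type to proportions in its Weyl group is the method of Lehrer
\cite{Le92} and of Isaacs, Kantor and Spaltenstein \cite{IKS95}.

The paper is arranged as follows. Section \ref{sec:prel} contains background on blocks, tori and
Deligne--Lusztig characters. Theorem \ref{tori} is proved in Section \ref{sec:DL}. In
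Section \ref{sec:orders} we show that $\nu_\ell$ and $\nu_r$ are never independent, and in
Section \ref{sec:simple} we deduce Theorem \ref{main}.

\section{Preliminaries}\label{sec:prel}

\subsection{Characters and blocks}

For a finite group $G$, let $\cB_\ell(G)$ be the space of class functions spanned by the
irreducible characters in $B_0(G)_\ell$. If $\ell$ and $r$ are not adjacent in $\Gamma_B(G)$, then
\begin{equation}\label{product}
\langle f,h\rangle=\langle f,1_G\rangle\langle 1_G,h\rangle
\qquad\text{for all } f\in\cB_\ell(G),\ h\in\cB_r(G).
\end{equation}
The \emph{$\ell$-section} of an $\ell$-element $x$ is the set of $g\in G$ whose $\ell$-part
$g_\ell$ is conjugate to $x$. Block orthogonality \cite[Corollary 5.11]{Nav} says that
\[
K(g,h)=\frac1{|G|}\sum_{\chi\in\Irr(B_0(G)_\ell)}\chi(g)\chi(h^{-1})
\]
vanishes unless $g$ and $h$ lie in the same $\ell$-section. We use it in the following well-known
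form.

\begin{lemma}\label{section}
If $\sigma$ is the characteristic function of an $\ell$-section and $f\in\cB_\ell(G)$, then
$\sigma f\in\cB_\ell(G)$.
\end{lemma}

\begin{proof}
The orthogonal projection onto $\cB_\ell(G)$ sends a class function $f$ to
$g\mapsto\sum_hK(g,h)f(h)$. It commutes with multiplication by $\sigma$, because
$\sigma(g)K(g,h)=K(g,h)\sigma(h)$.
\end{proof}

\begin{lemma}\label{commute}
Suppose that $\ell$ and $r$ are not adjacent in $\Gamma_B(G)$. If $x$ is an $\ell$-element and $y$
is an $r$-element of $G$, then some conjugate of $x$ commutes with $y$.
\end{lemma}

\begin{proof}
Let $\sigma$ and $\tau$ be the characteristic functions of the $\ell$-section of $x$ and the
$r$-section of $y$. Lemma \ref{section} with $f=1_G$ gives $\sigma\in\cB_\ell(G)$ and
$\tau\in\cB_r(G)$, so $\langle\sigma,\tau\rangle>0$ by \eqref{product}. Hence some $g$ lies in both
sections, and $g_\ell$ and $g_r$ are commuting conjugates of $x$ and $y$.
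\end{proof}

\subsection{Finite reductive groups and their maximal tori}\label{sub:tori}

From now on, a simple group of Lie type means a simple group $S=G/Z$, where $G=\bG^F$ and
$Z=Z(G)=Z(\bG)^F$. Here $\bG$ is a simple, simply connected algebraic group in characteristic $p$
and $F$ is a Steinberg endomorphism. Thus the Tits group is not included.

The $G$-classes of $F$-stable maximal tori $\bT_w$ are labelled by the $F$-conjugacy classes of
elements $w$ of the Weyl group $W$ \cite[\S3.3]{Car}. We put $T_w=\bT_w^F$. Each $T_w$ contains
$Z$, and each semisimple element of $G$ has a conjugate in some $T_w$.

Suppose that $S$ is not a Suzuki or Ree group. Then $F$ acts on the real span of the roots as
$q\phi$, where $q$ is a power of $p$ and $\phi$ is a symmetry of the Dynkin diagram. We have
$|T_w|=P_w(q)$, where $P_w$ is the characteristic polynomial of $w\phi$ and is a product of
cyclotomic polynomials $\Phi_d$. Write the order formula as $|G|_{p'}=\prod_d\Phi_d(q)^{a_d}$.
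By Springer's theorem \cite[Theorems 3.4 and 6.2]{Spr} (see also \cite[Theorem 25.11]{MT}),
\begin{equation}\label{springer}
\text{$a_d$ is the largest multiplicity of $\Phi_d$ in any of the polynomials $P_w$.}
\end{equation}
We need \eqref{springer} only for the six families whose orders are recalled in
Table \ref{orders}. For the other four exceptional families, Table \ref{small} lists the numbers
$|T_w|$ themselves; see \cite{DM87,Su62,Wa66,Sh75}. In the tables $\Phi_d$ stands for $\Phi_d(q)$.
For the Suzuki and Ree groups $q$ is an odd power of $p$, and $\Phi_d=\Phi_d^+\Phi_d^-$ with
\[
\Phi_4^\pm=q+1\pm\sqrt{2q},\qquad \Phi_6^\pm=q+1\pm\sqrt{3q},\qquad
\Phi_{12}^\pm=q^2+q+1\pm(q+1)\sqrt{2q}.
\]

\begin{table}[ht]
\centering
\caption{Orders of exceptional groups}\label{orders}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll}
\toprule
$S$ & $|G|_{p'}$\\
\midrule
$G_2(q)$ & $\Phi_1^2\Phi_2^2\Phi_3\Phi_6$\\
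$F_4(q)$ & $\Phi_1^4\Phi_2^4\Phi_3^2\Phi_4^2\Phi_6^2\Phi_8\Phi_{12}$\\
$E_6(q)$ & $\Phi_1^6\Phi_2^4\Phi_3^3\Phi_4^2\Phi_5\Phi_6^2\Phi_8\Phi_9\Phi_{12}$\\
${}^2E_6(q)$ & $\Phi_1^4\Phi_2^6\Phi_3^2\Phi_4^2\Phi_6^3\Phi_8\Phi_{10}\Phi_{12}\Phi_{18}$\\
$E_7(q)$ & $\Phi_1^7\Phi_2^7\Phi_3^3\Phi_4^2\Phi_5\Phi_6^3\Phi_7\Phi_8\Phi_9\Phi_{10}\Phi_{12}
\Phi_{14}\Phi_{18}$\\
$E_8(q)$ & $\Phi_1^8\Phi_2^8\Phi_3^4\Phi_4^4\Phi_5^2\Phi_6^4\Phi_7\Phi_8^2\Phi_9\Phi_{10}^2
\Phi_{12}^2\Phi_{14}\Phi_{15}\Phi_{18}\Phi_{20}\Phi_{24}\Phi_{30}$\\
\bottomrule
\end{tabular}
\end{table}

\begin{table}[ht]
\centering
\caption{Maximal tori of the triality, Suzuki and Ree groups}\label{small}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll}
\toprule
$S$ & $|T_w|$\\
\midrule
${}^3D_4(q)$ & $\Phi_1^2\Phi_3,\ \ \Phi_1\Phi_2\Phi_3,\ \ \Phi_1\Phi_2\Phi_6,\ \ \Phi_2^2\Phi_6,\ \
\Phi_3^2,\ \ \Phi_6^2,\ \ \Phi_{12}$\\
${}^2B_2(q)$ & $\Phi_1,\ \ \Phi_4^\pm$\\
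${}^2G_2(q)$ & $\Phi_1,\ \ \Phi_2,\ \ \Phi_6^\pm$\\
${}^2F_4(q)$ & $\Phi_1^2,\ \ \Phi_1\Phi_2,\ \ \Phi_2^2,\ \ \Phi_1\Phi_4^\pm,\ \ \Phi_4^+\Phi_4^-,\ \
(\Phi_4^\pm)^2,\ \ \Phi_6,\ \ \Phi_{12}^\pm$\\
\bottomrule
\end{tabular}
\end{table}

We also write $\nu_\ell$ for the $\ell$-adic valuation of integers. Recall that for an odd prime
$\ell$ dividing $u-1\ne0$,
\begin{equation}\label{lte}
\nu_\ell(u^j-1)=\nu_\ell(u-1)+\nu_\ell(j).
\end{equation}
For $\ell\neq p$, let $e=e_\ell$ be the order of $q$ modulo $\ell$, or modulo $4$ if $\ell=2$. If
$\ell$ is odd, then $\ell$ divides $\Phi_e(q)$; by \eqref{lte} it divides each $\Phi_{e\ell^i}(q)$
with $i\ge1$ exactly once, and divides no other $\Phi_d(q)$. If $\ell=2$, then $\Phi_e$ is linear,
and $4$ divides $\Phi_d(q)$ exactly when $d=e$. In both cases
\begin{equation}\label{half}
\frac{\nu_\ell(\Phi_d(q))}{\deg\Phi_d}\ \le\ \frac12\cdot\frac{\nu_\ell(\Phi_e(q))}{\deg\Phi_e}
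\qquad\text{for all } d\ne e.
\end{equation}

\subsection{Deligne--Lusztig characters}\label{sub:DL}

For $\theta\in\Irr(T_w)$, let $R_w(\theta)$ be the Deligne--Lusztig character
$R_{\bT_w}^{\bG}(\theta)$. We extend this notation linearly in $\theta$ and put
$R_w=R_w(1_{T_w})$. The irreducible constituents of the $R_w$ are the \emph{unipotent characters}.
They are trivial on $Z$, and we regard them as characters of $S$. We use four basic facts, all
found in \cite[Chapter 7]{Car}.
\begin{itemize}
\item[(a)] The character formula has the shape $R_w(\theta)(g)=\sum_t c_w(g,t)\theta(t)$, where $t$
runs over the elements of $T_w$ conjugate in $G$ to the semisimple part of $g$, and $c_w(g,t)$
does not depend on $\theta$.
\item[(b)] If $\theta\in\Irr(T_w)$ is nontrivial, then $R_w(\theta)$ has no unipotent constituent.
\item[(c)] $\langle R_w,R_{w'}\rangle$ is the number of $v\in W$ with $v^{-1}wF(v)=w'$.
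\item[(d)] $1_G=|W|^{-1}\sum_{w\in W}R_w$.
\end{itemize}
For a union $A$ of $F$-conjugacy classes of $W$, put $R_A=|W|^{-1}\sum_{w\in A}R_w$. Then (c) and
(d) give
\begin{equation}\label{isometry}
\langle R_A,R_B\rangle=\frac{|A\cap B|}{|W|}\qquad\text{and}\qquad R_W=1_S .
\end{equation}

\section{Deligne--Lusztig characters in principal blocks}\label{sec:DL}

The sums in Theorem \ref{tori} are, up to a scalar, the components of $1_S$ in the eigenspaces of
an operator that preserves the principal block.

\begin{proof}[Proof of Theorem \ref{tori}]
$(i)$ Let $\delta$ be the characteristic function of the $\ell$-regular elements of $S$, which
form the $\ell$-section of $1$. For a class function $f$ on $S$, let $D(f)$ be the orthogonal
projection of $\delta f$ onto the span of the unipotent characters. This projection merely deletes
some irreducible constituents, so $\cB_\ell(S)$ is $D$-invariant by Lemma \ref{section}.

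Viewed on $G$, the function $\delta$ takes the value $1$ at $g$ exactly when $g_\ell\in Z$. As
$\ell\ne p$, this depends only on the semisimple part of $g$. Hence
$\delta R_w=R_w(\delta_{T_w})$ by (a), where $\delta_{T_w}$ is the restriction to $T_w$. Now (b)
yields
\[
D(R_w)=\langle\delta_{T_w},1_{T_w}\rangle\,R_w=\frac{|Z|_\ell}{|T_w|_\ell}\,R_w .
\]
Let $A_m=\{w\in W\mid \nu_\ell(w)=m\}$. Then $1_S=\sum_mR_{A_m}$, and the summands lie in distinct
eigenspaces of $D$. The $D$-invariant space $\cB_\ell(S)$ contains the sum, so it contains every
summand.

$(ii)$ Let $A$ be a level set of $\nu_\ell$ and $B$ a level set of $\nu_r$. By $(i)$ we may apply
\eqref{product} to $R_A$ and $R_B$. By \eqref{isometry} the result is
\[
\frac{|A\cap B|}{|W|}=\frac{|A|}{|W|}\cdot\frac{|B|}{|W|}. \qedhere
\]
\end{proof}

\section{Orders of maximal tori}\label{sec:orders}

Throughout this section, $S$ is a simple group of Lie type and $\ell\ne r$ are prime divisors of
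$|S|$ different from $p$. We show that $\nu_\ell$ and $\nu_r$ are not independent. Call $w\in W$
\emph{$r$-maximal} if $\nu_r(w)$ is as large as possible. Independence would imply that
\begin{equation}\label{values}
\text{every value of $\nu_\ell$ on $W$ is taken at some $r$-maximal element,}
\end{equation}
and likewise with $\ell$ and $r$ interchanged.

\begin{lemma}\label{nonconstant}
The function $\nu_\ell$ is not constant on $W$. In particular, \eqref{values} fails if $|T_w|$ is
the same for all $r$-maximal $w$.
\end{lemma}

\begin{proof}
An element of order $\ell$ in $G$ is semisimple, so $\ell$ divides some $|T_w|$. This suffices for
the groups in Table \ref{small}, since $\Phi_3$ and $\Phi_6$ are coprime, as are $\Phi_d^+$ and
$\Phi_d^-$. For the other groups $\phi^2=1$, so $|T_1|$ has the form $(q-1)^i(q+1)^j$, and we may
assume that $\ell$ divides $q^2-1$. Then $\nu_\ell(q-1)\neq\nu_\ell(q+1)$, also when $\ell=2$. The
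highest root is fixed by $\phi$, so the reflection $w$ in this root satisfies
$|T_w|/|T_1|=(q+1)/(q-1)$. Thus $|T_w|_\ell\ne|T_1|_\ell$.
\end{proof}

\subsection{Classical groups}

For classical groups, the coset $W\phi$ is identified in the usual way with a set of permutations
or signed permutations of $n$ letters. Each cycle has a type $(k,\eta)$, where $k$ is its length
and $\eta=\pm1$ its sign. Below, $\epsilon=1$ for untwisted and $\epsilon=-1$ for twisted groups.
\begin{itemize}
\item For $A_{n-1}$ and ${}^2A_{n-1}$ we take all permutations, and give a $k$-cycle the sign
$\epsilon^k$.
\item For $B_n$ and $C_n$ we take all signed permutations.
\item For $D_n$ and ${}^2D_n$ we take the signed permutations whose cycle signs have product
$\epsilon$.
\end{itemize}
Then $|T_w|$ is the product of the numbers $q^k-\eta$ over all cycles, divided in the first case by
the constant $q-\epsilon$.

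\begin{lemma}\label{classical}
If $S$ is classical, then $\nu_\ell$ and $\nu_r$ are not independent.
\end{lemma}

\begin{proof}
Suppose that they are. By symmetry we may take $r$ odd. Let $d\geq 1$ be least such that $r$
divides $q^d-\eta$ for a sign $\eta$, where we require $\eta=\epsilon^d$ in types $A$ and ${}^2A$.
The cycles that contribute to $\nu_r$ are those of type $(jd,\eta^j)$. For $j\ge2$, \eqref{lte}
gives
\[
\nu_r(q^{jd}-\eta^j)=\nu_r(q^d-\eta)+\nu_r(j)<j\,\nu_r(q^d-\eta).
\]
So cutting such a cycle into $j$ cycles of type $(d,\eta)$ increases $\nu_r$, and it preserves the
product of the signs. Therefore the $r$-maximal elements are exactly those with the largest
possible number $a\geq1$ of cycles of type $(d,\eta)$.

The other cycles of an $r$-maximal element form its \emph{remainder}, on $s=n-ad$ letters. By the
maximality of $a$, either $s<d$, or $s=d$ and the sign condition in type $D$ or ${}^2D$ forces the
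remainder to have sign product $-\eta$. Hence $2s<n$, unless $a=1$, $n=2d$ and $S={}^2D_n(q)$.

Assume first that $2s<n$. Let $\Delta$ be the difference between the maximum and the minimum of
$\nu_\ell$ on $W$, so that $\Delta>0$ by Lemma \ref{nonconstant}. By \eqref{values}, both extremes
are attained at $r$-maximal elements. The contributions of their remainders $\lambda$ and $\mu$ to
$\nu_\ell$ thus differ by $\Delta$. Now form one element from two copies of $\lambda$ and another
from two copies of $\mu$, completing both by the same cycle of length $n-2s$ (of sign $\epsilon$ in
types $D$ and ${}^2D$). Their values of $\nu_\ell$ differ by $2\Delta$, which is impossible.

It remains to consider $S={}^2D_{2d}(q)$. If $\ell=2$, then a single cycle of type $(2d,-1)$ gives
the value $\nu_2(q^{2d}+1)=1$. But an $r$-maximal element $w$ has at least two cycles, so
$\nu_2(w)\geq2$, contrary to \eqref{values}. Hence $\ell$ is odd, and the whole argument applies
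with $\ell$ and $r$ interchanged. So the $\ell$-maximal elements are those with a cycle of type
$(d,\eta')$, for the same $d=n/2$ and some sign $\eta'$.

No element has two cycles of type $(d,\eta)$. Choosing the support of this cycle, the cycle itself
and the remainder, we find that the $r$-maximal elements make up the proportion
\[
\binom{2d}{d}\cdot\frac{2^{d-1}(d-1)!\cdot2^{d-1}d!}{2^{2d-1}(2d)!}=\frac1{2d}
\]
of $W$, and so do the $\ell$-maximal elements. A fraction $1/d$ of the remainders consist of a
single cycle, necessarily of type $(d,-\eta)$. Thus the proportion of elements maximal for both
primes is $1/(2d)$ if $\eta'=\eta$, and $1/(2d^2)$ if $\eta'=-\eta$. Independence requires
$1/(4d^2)$, a contradiction.
\end{proof}

The last case really is different. For odd $d\geq3$, each of $\Phi_d$ and $\Phi_{2d}$ occurs once
in the order formula of ${}^2D_{2d}(q)$, so a maximal torus of order $(q^d-1)(q^d+1)$ contains both
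a Sylow $d$-torus and a Sylow $2d$-torus. This configuration is known from the study of Hall
subgroups \cite{VR11}. It is an exception to Lemma 3.3 in the arXiv version of \cite{BLP}, and the
count above shows that Theorem \ref{main} is unaffected.

\subsection{Exceptional groups}

\begin{lemma}\label{twisted}
If $S$ is in Table \ref{small}, then $\nu_\ell$ and $\nu_r$ are not independent.
\end{lemma}

\begin{proof}
Let $r>\ell$. By Lemma \ref{nonconstant}, it is enough to see that only one entry in the row of $S$
has maximal $r$-part. If $r\ge5$, then $r$ divides exactly one of the factors $\Phi_d$ or
$\Phi_d^\pm$ appearing in the row, since all the indices $d$ divide $12$. Each factor reaches its
highest power in just one entry. If $r=3$, then $\ell=2$ and $p\ge5$, so $S={}^3D_4(q)$. The
required entry is then $\Phi_1^2\Phi_3$ if $q\equiv1\pmod 3$, and $\Phi_2^2\Phi_6$ otherwise.
\end{proof}

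\begin{lemma}\label{exceptional}
If $S$ is in Table \ref{orders}, then $\nu_\ell$ and $\nu_r$ are not independent.
\end{lemma}

\begin{proof}
Suppose that they are. Let $n$ be the rank of $\bG$ and put $N_d=a_d\deg\Phi_d$. By
\eqref{springer}, $N_d$ is the largest number of eigenvalues of order $d$ that any $w\phi$ has.
Table \ref{orders} shows that $N_d>n/2$ whenever $a_d>0$. This applies to $d=e_\ell$. Indeed, the
order formula is a product of factors $q^k\pm1$, one of which is $q^2-1$, and if $\ell$ is odd and
divides $q^k\pm1$, then $\Phi_{e_\ell}$ divides $x^k\pm1$.

Give each root of unity of order $d$ the \emph{$\ell$-weight} $\nu_\ell(\Phi_d(q))/\deg\Phi_d$,
rescaled so that those of order $e_\ell$ have weight $1$. By \eqref{half}, all other weights lie
between $0$ and $1/2$. The total $\ell$-weight of the $n$ eigenvalues of $w\phi$ is proportional to
$\nu_\ell(w)$. Therefore
\begin{equation}\label{weight}
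\text{an $\ell$-maximal element has total $\ell$-weight at least $N_{e_\ell}>n/2$.}
\end{equation}
The same holds for $r$.

We claim that some $|T_w|$ is prime to $\ell r$. If $N_{e_\ell}=n$, then by \eqref{weight} all
eigenvalues of an $\ell$-maximal element have order $e_\ell$. This determines $|T_w|$, contrary to
Lemma \ref{nonconstant}. So $N_{e_\ell}<n$, and similarly $N_{e_r}<n$. In particular $S$ is not
$G_2(q)$ or $F_4(q)$. By \eqref{springer} there is a maximal torus of order $\Phi_3(q)^3$ in type
$E_6$, of order $\Phi_6(q)^3$ in type ${}^2E_6$, and of order $\Phi_1(q)^n$ in types $E_7$ and
$E_8$. A prime dividing this order has $e$ in $\{1,3\}$, $\{2,6\}$ or $\{1,2\}$, respectively, and
$N_e=n$ for all these values. The claim follows.

By independence, some element is both $\ell$-maximal and $r$-maximal. By \eqref{weight}, it has an
eigenvalue whose two weights add up to more than $1$. Let $d$ be the order of this eigenvalue. Both
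weights are positive, and one of them, say the $r$-weight, exceeds $1/2$. Thus $\ell$ divides
$\Phi_d(q)$, and $d=e_r$. By \eqref{weight} again, every $r$-maximal element has an eigenvalue of
$r$-weight greater than $1/2$, that is, of order $d$. So $\ell$ divides $|T_w|$ for every
$r$-maximal $w$. In view of the claim, this contradicts \eqref{values}.
\end{proof}

\section{Block graphs of simple groups}\label{sec:simple}

We now go through the finite simple groups, beginning with those not of Lie type.

\begin{proposition}\label{alt}
For $n\ge5$, the block graph of ${\rm Alt}(n)$ is complete.
\end{proposition}

\begin{proof}
Let $\ell<r\le n$ be primes. Write $n=ar+s$ with $0\le s<r$, and let $y$ be a product of $a$
disjoint $r$-cycles. Let $m$ be the least integer greater than $s$ that is divisible by $\ell$, or
by $4$ if $\ell=2$. Then $m\le s+r$, except possibly when $r=3$, in which case $m=4$. So $m\le n$
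and $m<2r$.

Let $x\in{\rm Alt}(n)$ be any product of $m/\ell$ disjoint $\ell$-cycles, and suppose that $x$
commutes with $y$. Then $x$ permutes the orbits of $y$ of length $r$. On any such orbit that it
stabilizes, $x$ acts as a power of $y$, hence trivially. As $x$ moves $m>s$ points, it must permute
these orbits nontrivially. It then moves at least $2r>m$ points, a contradiction. By
Lemma \ref{commute}, $\ell$ and $r$ are adjacent.
\end{proof}

\begin{proposition}\label{spor}
Theorem \ref{main} holds for the sporadic groups and the Tits group.
\end{proposition}

\begin{proof}
For the $26$ sporadic groups, including the two exceptions, this is read off the character tables;
see \cite[Proposition 3.5]{BZ08}. The prime divisors of the order of the Tits group are $2$, $3$,
$5$ and $13$. This group has elements of orders $16$, $3$, $5$ and $13$, and none whose order is a
product of two of these numbers \cite{Atlas}. Its block graph is therefore complete by
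Lemma \ref{commute}.
\end{proof}

\begin{proposition}\label{lie}
Every simple group $S=G/Z$ of Lie type has a complete block graph.
\end{proposition}

\begin{proof}
Any two vertices other than $p$ are adjacent, by Theorem \ref{tori}$(ii)$ and
Lemmas \ref{classical}, \ref{twisted} and \ref{exceptional}.

Suppose that a vertex $\ell\neq p$ is not adjacent to $p$. The group $G$ contains a regular
unipotent element $u$, and every semisimple element commuting with $u$ is central
\cite[\S5.1]{Car}. By Lemma \ref{commute}, $uZ$ commutes with an element $xZ$ of order $\ell$,
where we may take $x$ to be an $\ell$-element. Then $x^{-1}ux=uz$ for some $z\in Z$, and $z=1$ by
uniqueness of the Jordan decomposition. Hence $x\in Z$, a contradiction.
\end{proof}

By the classification of finite simple groups, Propositions \ref{alt}, \ref{spor} and \ref{lie}
cover every nonabelian simple group. This completes the proof of Theorem \ref{main}.

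\begin{thebibliography}{99}

\bibitem{Ba25} A. Bartelt, Character degrees in principal blocks for distinct primes,
arXiv:2506.06860.

\bibitem{BMO06} C. Bessenrodt, G. Malle and J. B. Olsson, Separating characters by blocks,
\emph{J. London Math. Soc.} (2) 73 (2006), 493--505.

\bibitem{BZ08} C. Bessenrodt and J. Zhang, Block separations and inclusions,
\emph{Adv. Math.} 218 (2008), 485--495.

\bibitem{BT45} R. Brauer and H.-F. Tuan, On simple groups of finite order, I,
\emph{Bull. Amer. Math. Soc.} 51 (1945), 756--766.

\bibitem{BM89} M. Brou\'e and J. Michel, Blocs et s\'eries de Lusztig dans un groupe r\'eductif
fini, \emph{J. Reine Angew. Math.} 395 (1989), 56--67.

\bibitem{BLP} J. Brough, Y. Liu and A. Paolini, The block graph of a finite group,
arXiv:1705.08685. All our references are to the arXiv version.

\bibitem{Car} R. W. Carter, \emph{Finite Groups of Lie Type: Conjugacy Classes and Complex
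Characters}, Wiley, 1985.

\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson,
\emph{Atlas of Finite Groups}, Clarendon Press, 1985.

\bibitem{DM87} D. I. Deriziotis and G. O. Michler, Character table and blocks of finite simple
triality groups ${}^3D_4(q)$, \emph{Trans. Amer. Math. Soc.} 303 (1987), 39--70.

\bibitem{GH91} M. Geck and G. Hiss, Basic sets of Brauer characters of finite groups of Lie type,
\emph{J. Reine Angew. Math.} 418 (1991), 173--188.

\bibitem{Hi10} G. Hiss, Principal blocks and the Steinberg character,
\emph{Algebra Colloq.} 17 (2010), 361--364.

\bibitem{IKS95} I. M. Isaacs, W. M. Kantor and N. Spaltenstein, On the probability that a group
element is $p$-singular, \emph{J. Algebra} 176 (1995), 139--181.

\bibitem{KM15} R. Kessar and G. Malle, Lusztig induction and $\ell$-blocks of finite reductive
groups, \emph{Pacific J. Math.} 279 (2015), 269--298.

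\bibitem{Le92} G. I. Lehrer, Rational tori, semisimple orbits and the topology of hyperplane
complements, \emph{Comment. Math. Helv.} 67 (1992), 226--251.

\bibitem{MT} G. Malle and D. Testerman, \emph{Linear Algebraic Groups and Finite Groups of Lie
Type}, Cambridge University Press, 2011.

\bibitem{Nav} G. Navarro, \emph{Characters and Blocks of Finite Groups}, Cambridge University
Press, 1998.

\bibitem{NRS} G. Navarro, N. Rizo and A. A. Schaeffer Fry, Principal blocks for different
primes, I, arXiv:2204.03129.

\bibitem{NW97} G. Navarro and W. Willems, When is a $p$-block a $q$-block?,
\emph{Proc. Amer. Math. Soc.} 125 (1997), 1589--1591.

\bibitem{Ro24} G. R. Robinson, A group-theoretic condition equivalent to a condition on principal
blocks, arXiv:2407.14517.

\bibitem{Sh75} K. Shinoda, The conjugacy classes of the finite Ree groups of type $(F_4)$,
\emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 22 (1975), 1--15.

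\bibitem{Spr} T. A. Springer, Regular elements of finite reflection groups,
\emph{Invent. Math.} 25 (1974), 159--198.

\bibitem{Su62} M. Suzuki, On a class of doubly transitive groups,
\emph{Ann. of Math.} (2) 75 (1962), 105--145.

\bibitem{VR11} E. P. Vdovin and D. O. Revin, Theorems of Sylow type,
\emph{Russian Math. Surveys} 66 (2011), 829--870.

\bibitem{Wa66} H. N. Ward, On Ree's series of simple groups,
\emph{Trans. Amer. Math. Soc.} 121 (1966), 62--89.

\end{thebibliography}

\end{document}
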